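# A short proof of the Gould–Zhang formula for the R-matrices of $U_q(\mathfrak{gl}(m|n)^{(2)})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould and Zhang affinized the minimal representations of $U_q(\mathfrak{osp}(m|n))$ and found their R-matrices for $m\le n$, $n>2$. We give a short proof of their theorem, including its non-semisimple case. It uses no branching rule, tensor product graph, Casimir eigenvalue or affine universal R-matrix. It also extends the theorem to a range with $m>n$ and corrects a misprinted exponent.

## 1. Previous work and what is new

The proof in [GZ], summarized in [GZ2], is the only one I know for all pairs of minimal representations. It has three main parts.

1. It takes the tensor product decomposition from the $\mathfrak{gl}(m|n)\downarrow\mathfrak{osp}(m|n)$ branching rules. These occupy the companion paper [GZ1] and rest on a case analysis of Casimir eigenvalues.
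2. It assumes the affine universal R-matrix and reads off its eigenvalues from a twisted tensor product graph with parities.
3. It treats an indecomposable summand by a separate operator calculation.

The case $m=0$ is in [DGZ]. For the vector representation see [BS, GM, MDGL]. The more recent papers [HT, DM, KLO] treat other algebras or other modules.

The proof below replaces these parts as follows.

1. All singular vectors of the tensor product are written down. One commutator gives their norms, and the norms give the decomposition.
2. The R-matrix is constructed directly. Its eigenvalues come from applying two operators to the singular vectors.
3. The indecomposable summand is an orthogonal complement. One matrix element gives the form of the nilpotent term, and we also prove that this term is nonzero.

The tools are classical: fusion [KRS], Baxterization (compare [GM, HT]), applying affine generators to singular vectors [J, KO], and testing complete reducibility with a contravariant form (compare [C, M]). The commutator in Lemma 2 is the quasi-spin relation, also used in [GZ1]. No result of [GZ] or [GZ1] is assumed. Beyond textbook facts, we use only the vector representation and the finite-type ribbon structure, both recalled below.

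## 2. Setting and statement

Let $n=2r\ge4$, $m\ge0$ and $d=n-m$. We work over $\mathbb K=\mathbb C(q^{1/2})$, with spectral parameters adjoined as indeterminates.

**The algebras.** Let $V$ have basis $x_1,\dots,x_{m+n}$, with weights $\mu_i$ equal to
$$\delta_1,\dots,\delta_r,\ \epsilon_1,\dots,\epsilon_{\lfloor m/2\rfloor},\ (0),\ -\epsilon_{\lfloor m/2\rfloor},\dots,-\epsilon_1,\ -\delta_r,\dots,-\delta_1 .$$
The weight $0$ occurs when $m$ is odd. The middle $m$ vectors are odd and the others are even. The $\delta_i,\epsilon_i$ are orthogonal, with $(\delta_i|\delta_i)=1=-(\epsilon_i|\epsilon_i)$.

Put $\bar i=m+n+1-i$. Let $\eta_i=-1$ for the last $r$ indices and $\eta_i=1$ otherwise. The simple Lie superalgebra $\mathfrak g=\mathfrak{osp}(m|n)$ is the annihilator of
$$Q^\circ=\sum_i\eta_i\,x_i\otimes x_{\bar i}.$$
We use its upper triangular Borel subalgebra. Thus $\alpha_1=\delta_1-\delta_2$, and the $\alpha_i$ with $i\ge2$ are the simple roots of the $\mathfrak{osp}(m|n-2)$ acting on $x_2,\dots,x_{\bar2}$. Put $\theta=\delta_1+\delta_2$ and $\alpha_0=-\theta$.

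The algebra $\widehat U=U_q(\mathfrak{gl}(m|n)^{(2)})$ has Chevalley generators $e_i,f_i,K_i^{\pm1}$ for $i\ge0$. Those with $i\geq1$ generate $U=U_q(\mathfrak g)$. The element $K_i$ acts on weight $\mu$ by $q^{(\alpha_i|\mu)/2}$, and
$$[e_i,f_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q-q^{-1}},\qquad \Delta(X)=X\otimes K_i+K_i^{-1}\otimes X\quad(X=e_i,f_i).$$
For a module $W$, define $W(s)$ by $f_0\mapsto sf_0$, $e_0\mapsto s^{-1}e_0$. A weight vector is *singular* if it is killed by all $e_i$ with $i\ge1$. Write $L(\nu)$ for the simple $U$-module of highest weight $\nu$.

**The vector representation.** Give $V$ the form $(x_i,x_j)=\eta_i\delta_{ij}$, with adjoint $\dagger$. For $\alpha_i=\mu_p-\mu_l$, the generators act by $e_i=E_{pl}-E_{\bar l\bar p}$ and $f_i=\pm e_i^\dagger$. If $m=0$, the last pair is instead $e_r=E_{r\bar r}$, $f_r=-(q+q^{-1})e_r^\dagger$. In particular,
$$e_1=E_{12}-E_{\bar2\bar1},\qquad f_0=E_{1\bar2}-E_{2\bar1},\qquad e_0=E_{\bar21}-E_{\bar12}=-f_0^\dagger .$$
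For $U$ this is the usual representation [HT, §3]. The relations for node $0$ follow because exchanging $x_1$ and $x_{\bar1}$ turns node $1$ into node $0$, and the generators at these two nodes commute. As in [GZ], higher-order affine Serre relations play no role: all our modules are subquotients of tensor products of the $V(s)$.

Tensor products carry the product form, without signs. By the formula for $\Delta$, this form is *contravariant*: distinct weight spaces are orthogonal, and $f_i$ is the same multiple of $e_i^\dagger$ as on $V$, for $i\ge1$.

**The braiding** [KT, Y; LZZ, §2]. Finite-dimensional weight modules of $U$ have a braiding
$$\sigma=P\circ q^{(\mathrm{wt}|\mathrm{wt})}\circ\sum_{\beta\ge0}\Theta_\beta,\qquad \Theta_0=1,\quad \Theta_\beta\in K_\beta U^+_\beta\otimes K_\beta^{-1}U^-_{-\beta}. \tag{1}$$
Here $P$ is the graded flip, and $\sigma=P$ at $q=1$. There is a natural automorphism $\vartheta$, the ribbon twist, such that $\sigma^2=\vartheta_{X\otimes Y}(\vartheta_X\otimes\vartheta_Y)^{-1}$ on $X\otimes Y$.

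**Statement.** Fix $a,b\ge1$. For $j,k\ge0$ with $j+k\le\min(a,b)$, put
$$\nu_{jk}=(a+b-2j-k)\delta_1+k\delta_2,\qquad \langle p\rangle_\pm=\frac{1\pm zq^p}{z\pm q^p},$$
$$\rho_{jk}(z)=\prod_{i=1}^{j}\langle d+a+b-2i\rangle_+\ \prod_{i=1}^{j+k}\langle a+b+2-2i\rangle_- .$$

**Theorem.**

**(A)** *The module $L(a\delta_1)$ has the character of the graded symmetric power $S^aV$, and it extends to a $\widehat U$-module $A_a$.*

**(B)** *There is a unique $\widehat U$-map*
$$\check R^{ab}(z):A_a(s)\otimes A_b(t)\to A_b(t)\otimes A_a(s),\qquad z=t/s,$$
*that flips the product of the highest weight vectors. The maps $P\check R^{ab}$ satisfy the graded Yang–Baxter equation. Moreover $\check R^{ba}(z^{-1})\check R^{ab}(z)=1$ and $\check R^{ab}(0)=q^{-ab}\sigma$.*

**(C)** *Suppose $m-n\notin[\,|a-b|,\ a+b-2\,]$. Then $A_a\otimes A_b=\bigoplus L(\nu_{jk})$. If $P_{jk}$ are the projections, then*
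$$\check R^{ab}(z)=\sum_{j,k}\rho_{jk}(z)\,\mathbf P_{jk},\qquad \mathbf P_{jk}=\check R^{ab}(1)P_{jk}.$$
*For $a=b$ we have $\mathbf P_{jk}=P_{jk}$.*

**(D)** *Suppose $m=n$ and $a=b$. Then $A_a\otimes A_a=M\oplus\bigoplus' L(\nu_{jk})$, where the prime omits the weights $\theta$ and $0$. The module $M$ is uniserial with factors $L(0),L(\theta),L(0)$. The nilpotent part $N$ of $\sigma$ is nonzero and maps $M$ onto its socle. It satisfies $N^2=0$ and $\operatorname{End}_U M=\mathbb K\oplus\mathbb KN$. With $\rho_M=\rho_{a-1,1}=\rho_{a,0}$,*
$$\check R^{aa}(z)={\sum}'\rho_{jk}(z)P_{jk}+\rho_M(z)\Big(P_M+(-1)^aq^{a^2}\,\frac{1-z}{1+z}\,N\Big).$$

For $m\le n$, parts (C) and (D) cover all cases and give the theorem of [GZ]. To compare notation, replace $q$ by $q^{-1}$, put $c=j+k$, and reverse the parity of $V$. The last step turns symmetric powers into antisymmetric ones.

**A misprint.** The factor printed as $\langle i-a-b-1\rangle_-$ in the arXiv version of [GZ] should read $\langle 2i-a-b-2\rangle_-$, in the notation used there. The same correction applies when $a=b$. The corrected factor is also what the recursion of [GZ] gives with the Casimir values of [GZ1].

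## 3. Singular vectors

**Specialization.** The tensor monomials span a lattice over the local ring at $q^{1/2}=1$. It induces a lattice in every subquotient $W$ of a tensor power of $V$. Reducing this lattice gives a $\mathfrak g$-module $W^\circ$ with the same character.

Subspaces specialize to subspaces of the same dimension, submodules to submodules, and singular vectors to singular vectors. So $W$ is simple if $W^\circ$ is. Also, in each weight, $W$ has at most as many independent singular vectors as $W^\circ$.

**Lemma 1.** *Let $W$ be such a module, or its specialization, with a nondegenerate contravariant form. Assume that its singular vectors are unique up to scalars in each weight.*

1. *Singular vectors of different weights generate orthogonal submodules. If $w$ is singular and $(w,w)\ne0$, then $Uw$ is simple unless it contains a nonzero isotropic singular vector.*
2. *If no nonzero singular vector is isotropic, then $W$ is the direct sum of the simple modules $Uw$.*
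3. *A submodule $X$ whose singular vectors all have weight $0$ consists of singular vectors of weight $0$.*

*Proof.* A singular vector is orthogonal to $\sum_{i\ge1} f_iW$, and $Uw\subset\mathbb Kw+\sum_{i\ge1} f_iW$. This gives the orthogonality. A proper submodule of $Uw$ is orthogonal to $w$, hence to $Uw$, so its singular vectors are isotropic. This proves (1).

In (2), the form is nondegenerate on each $Uw$. The orthogonal complement of their sum has no singular vector, so it is zero.

In (3), maximal weights are singular, so every weight of $X$ is $\le0$. Choose $H$ in the Cartan subalgebra of $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$ with $\alpha_i(H)>0$ for all $i\geq 1$. (For $m=2$ one can take $H\in\mathfrak{sp}_n$.) Its trace on $X^\circ$ is zero, so every weight is $0$. ∎

Write $S^a=S^a(V^\circ)$, and regard $S^a\otimes S^b$ as a space of polynomials in supercommuting variables $x_i,y_i$. We use the Fischer form, in which $(1,1)=1$ and the adjoints of $x_i,y_i$ are $\eta_i\partial_{x_i},\eta_i\partial_{y_i}$. On $S^a$ it is $a!$ times the form on symmetric tensors.

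**Lemma 2.** *The module $S^a$ is simple. Up to scalars, the singular vectors of $S^a\otimes S^b$ are*
$$w^\circ_{jk}=(Q^\circ)^j\,(x_1y_2-x_2y_1)^k\,x_1^{a-j-k}y_1^{b-j-k},\qquad j+k\le\min(a,b),$$
*of weights $\nu_{jk}$. The norm of $w^\circ_{jk}$ is a nonzero multiple of*
$$\prod_{i=0}^{j-1}(d+a+b-2j+i). \tag{2}$$

*Proof.* The positive root vectors include $x_1\partial_{\bar1}$ and $x_1\partial_i\pm x_{\bar i}\partial_{\bar1}$ for $1<i<\bar1$. A polynomial in $x$ killed by these depends only on $x_1$. So $x_1^a$ is the only singular vector of $S^a$, and $S^a$ is simple by Lemma 1. The same argument for $\mathfrak{osp}(m|n-2)$ shows that a polynomial killed by all $e_i$ with $i\ge2$ lies in $\mathbb C[x_1,x_2,x_{\bar1}]$.

Let $w\ne0$ be singular in $S^a\otimes S^b$. A component of $w$ with maximal $y$-weight is singular in $y$, so the coefficient $u(x)$ of $y_1^b$ is nonzero. This coefficient is killed by all $e_i$ with $i\ge2$. Being a weight vector, it is a multiple of one monomial $x_1^{a-j-k}x_2^kx_{\bar1}^j$.

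Hence $w$ has weight $\nu_{jk}$ with $j+k\le a$, and is unique up to a scalar. By symmetry $j+k\le b$. Conversely, each $w_{jk}^\circ$ is a product of singular vectors and has a nonzero $y_1^b$-coefficient.

For the norm, put $X_i=x_iy_{\bar i}$ and $Y_i=\partial_{y_{\bar i}}\partial_{x_i}$. Then $[Y_i,X_l]=0$ for $i\ne l$, and $[Y_i,X_i]=1\pm(\deg_{x_i}+\deg_{y_{\bar i}})$, with the plus sign for even variables. Since $Q^\circ=\sum\eta_iX_i$ and $Q^{\circ\dagger}=\sum\eta_{\bar i}Y_i$,
$$[Q^{\circ\dagger},Q^\circ]=-(d+\deg).$$
Write $w^\circ_{jk}=(Q^\circ)^jh$. The polynomial $h$ is real and involves only $x_1,x_2,y_1,y_2$, so $Q^{\circ\dagger}h=0$ and $(h,h)>0$. Therefore
$$Q^{\circ\dagger}(Q^\circ)^{i+1}h=-(i+1)(d+\deg h+i)(Q^\circ)^ih,$$
which gives (2). ∎

## 4. Proof of (A) and (B)

### The vector R-matrix

The Weyl vector $\varpi=\sum_i(\frac d2+1-i)\delta_i+\sum_i(\frac m2-i)\epsilon_i$ satisfies $2(\varpi|\alpha_i)=(\alpha_i|\alpha_i)$ for $i\ge1$. So $K_i^{-1}q^{\varpi}$ commutes with $X=e_i,f_i$, where $q^\varpi$ acts on weight $\mu$ by $q^{(\varpi|\mu)}$. On vectors of weight zero this gives
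$$\Delta(X)(q^\varpi\otimes1)=(K_i^{-1}q^\varpi\otimes1)(X\otimes1+1\otimes X).$$
Hence $Q=(q^\varpi\otimes1)Q^\circ=\sum c_i\,x_i\otimes x_{\bar i}$ is $U$-invariant. Its outer coefficients are
$$c_1=q^{d/2},\quad c_2=q^{d/2-1},\quad c_{\bar2}=-q^{1-d/2},\quad c_{\bar1}=-q^{-d/2}. \tag{3}$$

On $V\otimes V$ put $C=\sigma-\sigma^{-1}-(q-q^{-1})$. By (1), $\sigma(x_1\otimes x_2)=x_2\otimes x_1$, and $\sigma=q$ on $x_1\otimes x_1$ and hence on $f_1(x_1\otimes x_1)$. These give
$$\sigma(x_2\otimes x_1)=x_1\otimes x_2+(q-q^{-1})\,x_2\otimes x_1 .$$
So $C$ kills the weight spaces $2\delta_1$ and $\theta$. By Lemma 2 and Lemma 1(3), its image lies in $\mathbb KQ$. Since $Q$ is the only invariant, $C$ is a multiple of the map $v\mapsto(Q,v)Q$.

On a product $X(s)\otimes Y(t)$ we have $f_0=sF_1+tF_2$ and $st\,e_0=sF_1'+tF_2'$, where
$$F_1=f_0\otimes K_0,\quad F_2=K_0^{-1}\otimes f_0,\quad F_1'=K_0^{-1}\otimes e_0,\quad F_2'=e_0\otimes K_0 .$$
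On $V\otimes V$, both the unprimed and the primed pair satisfy
$$\sigma F_1=F_2\sigma,\qquad F_2C=q^dF_1C,\qquad CF_1=q^dCF_2. \tag{4}$$
Indeed, $f_0$ commutes with $U^+$ and $e_0$ with $U^-$. So each $\Theta_\beta$ commutes with $F_1$ and $F_1'$, and (1) gives the first identity. The second follows from (3), which gives
$$F_2Q=q^dF_1Q=-q^{(d-1)/2}(q\,x_1\otimes x_2-x_2\otimes x_1),$$
$$F_2'Q=q^dF_1'Q=q^{(d-1)/2}(q\,x_{\bar2}\otimes x_{\bar1}-x_{\bar1}\otimes x_{\bar2}).$$
The third is the adjoint of the second for the other pair.

Put $D(T)=T(sF_1+tF_2)-(tF_1+sF_2)T$ and $Z=CF_2-F_1C$. By (4),
$$D(s\sigma-t\sigma^{-1})=st\,[C,F_1+F_2]=st(1+q^d)Z,\qquad D(C)=(q^ds+t)Z.$$
The same holds with primes. Therefore
$$B(s,t)=s\sigma-t\sigma^{-1}-\frac{(1+q^d)st}{q^ds+t}\,C$$
is a $\widehat U$-map $V(s)\otimes V(t)\to V(t)\otimes V(s)$.

### The modules

Substituting $t=q^2s$ gives
$$B(s,q^2s)=\frac{s(1-q^2)}{q^d+q^2}\,(\sigma-q)(q^d\sigma-q)\sigma^{-1}.$$
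Its image $\Lambda$ does not depend on $s$ and is a submodule of $V(q^2s)\otimes V(s)$. Define the algebra $A=T(V)/(\Lambda)$. Its component $A_a=V^{\otimes a}/J_a$ is then a quotient $\widehat U$-module of
$$\mathbb V_a=V(q^{a-1})\otimes V(q^{a-3})\otimes\dots\otimes V(q^{1-a}).$$

The space $\Lambda^\circ$ contains the image of $(P-1)^2=2(1-P)$, so $A_a^\circ$ is a quotient of $S^a$. It is nonzero because $2\delta_1$ is not a weight of $\Lambda$. As $S^a$ is simple, $A_a^\circ=S^a$ and $A_a\cong L(a\delta_1)$. **This proves (A).**

We record two consequences. First, $J_a^\circ$ is the kernel of the symmetrizer, a self-adjoint idempotent. So the lattice splits orthogonally, and $A_a\cong J_a^\perp$ has a contravariant form specializing to a multiple of the Fischer form. Second,
$$x_2x_1=q\,x_1x_2,\qquad x_{\bar1}x_2=q\,x_2x_{\bar1}. \tag{5}$$
The two weight spaces of $A_2$ involved are lines, and the constants are found by applying $e_1$ and $f_0$ respectively.

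### The intertwiner

We claim that $A_{a_1}(s_1)\otimes\dots\otimes A_{a_l}(s_l)$ is a simple $\widehat U$-module when the $s_p$ are independent indeterminates. It suffices to check this at $q=1$. There $f_0$ acts by $\sum_ps_pf_0^{(p)}$, where the superscript indicates the tensor factor.

The matrices $f_0$ and $e_0$ are the highest and lowest vectors of one simple $\mathfrak{sp}_n$-submodule of $\mathfrak{gl}_n$. So the acting algebra contains $\sum s_pe_0^{(p)}$, and hence $\sum s_p^2[e_0,f_0]^{(p)}$. Since $[e_0,f_0]$ is a nonzero element of the simple algebra $\mathfrak g$, further brackets give $\sum s_p^{2i}X^{(p)}$ for all $X\in\mathfrak g$ and $i\ge0$.

By Vandermonde, the algebra contains each $X^{(p)}$. For these separate copies of $\mathfrak g$, the only singular vector is the top one, and it generates. This proves the claim.

The map $B(s,t)/(qs-q^{-1}t)$ depends only on $z$ and fixes $x_1\otimes x_1$. It equals $q^{-1}\sigma$ at $z=0$, so it is invertible. A product of $ab$ such maps is an isomorphism
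$$\mathbb V_a(s)\otimes\mathbb V_b(t)\to\mathbb V_b(t)\otimes\mathbb V_a(s).$$
By the claim, the kernel of the projection to $A_a(s)\otimes A_b(t)$ is the largest submodule in which the weight $(a+b)\delta_1$ does not occur. The same holds on the other side. So the isomorphism descends to the required $\check R^{ab}(z)$, and $\check R^{ab}(0)=q^{-ab}\sigma$.

A map from a simple module is determined by its value on the top vector. For two factors this gives uniqueness and $\check R^{ba}(z^{-1})\check R^{ab}(z)=1$. For three factors it gives the Yang–Baxter equation. **This proves (B).**

## 5. The eigenvalues, and proof of (C)

Inserting $Q$ in the middle defines a $U$-map
$$Q_+:A_{a-1}\otimes A_{b-1}\to A_a\otimes A_b,\qquad u\otimes v\mapsto\sum_ic_i\,ux_i\otimes x_{\bar i}v .$$
Let $T_a\subset A_a$ be the span of the words in $x_1,x_2$. It is the simple $(a+1)$-dimensional module for the $U_q(\mathfrak{sl}_2)$ at node $1$, and it is killed by all $e_i$ with $i\ge2$.

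By the Clebsch–Gordan rule, $T_{a-j}\otimes T_{b-j}$ contains a singular vector $h$ of weight $\nu_{jk}$. Put $w_{jk}=Q_+^jh$, scaled so that it specializes to $w_{jk}^\circ$. By Lemma 2, these are all the singular vectors of $A_a\otimes A_b$, up to scalars.

**Lemma 3.** *For $j\ge1$, in $A_a(s)\otimes A_b(t)$,*
$$f_0\,w_{jk}=\kappa\,(s+q^{d+a+b-2j}\,t)\,w_{j-1,k+1}\qquad\text{with }\kappa\in\mathbb K^\times.$$

*Proof.* The element $f_0$ commutes with all $e_i$, $i\ge1$. So $F_1w_{jk}$ and $F_2w_{jk}$ are singular, and both are multiples of $w_{j-1,k+1}$. We compare their components in $x_1^a\otimes A_b$.

Write $h=x_1^{a-j}\otimes g+\cdots$, where $g$ is a nonzero multiple of $x_1^{b-j-k}x_2^k$ and the omitted terms have $x_2$ in the first factor. Put
$$u_p=x_{\bar1}^p\,x_2\,x_{\bar1}^{j-1-p}g\qquad(0\le p<j).$$
Then $u_p=q^pu_0$ by (5), and $u_0\ne0$ by specialization. The only terms of $w_{jk}$ that contribute are
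$$c_1^j\,x_1^a\otimes x_{\bar1}^jg\ +\ c_1^{j-1}c_{\bar2}\sum_{p=0}^{j-1}x_1^{a-1-p}x_{\bar2}x_1^p\otimes u_p .$$
The coproduct and the parameters in $\mathbb V_a,\mathbb V_b$ give
$$f_0(x_1^{a-1-p}x_{\bar2}x_1^p)=q^{p+(1-a)/2}x_1^a,\qquad K_0u_p=q^{j-1-b/2}u_p,$$
$$f_0(x_{\bar1}^jg)=-\sum_{p=0}^{j-1}q^{(b-3)/2+j-3p}\,u_p .$$
Summing the geometric series, with $[j]=(q^j-q^{-j})/(q-q^{-1})$, we get
$$F_1w_{jk}=c_1^{j-1}c_{\bar2}\,q^{2j-(a+b+3)/2}[j]\;x_1^a\otimes u_0+\cdots,$$
$$F_2w_{jk}=-c_1^{j}\,q^{(a+b-1)/2}[j]\;x_1^a\otimes u_0+\cdots .$$
Both are nonzero. Since $-c_1/c_{\bar2}=q^{d-1}$, the second is $q^{d+a+b-2j}$ times the first. ∎

Choose a word $Y$ in the $f_i$, $i\geq2$, scaled so that $Yx_2=x_{\bar2}$. Put $G=f_0Y$.

**Lemma 4.** *For $k\ge1$, in $A_a(s)\otimes A_b(t)$,*
$$G\,w_{0k}=\kappa'\,(s-q^{a+b+2-2k}\,t)\,w_{0,k-1}\qquad\text{with }\kappa'\in\mathbb K^\times.$$

*Proof.* Apply $G$ to a tensor word in $x_1,x_2$. A term survives $f_0$ only if one $x_2$ has become $x_{\bar2}$, and this uses every letter of $Y$. Since $\alpha_0+2\delta_2=-\alpha_1$, on such words in $\bigotimes_pV(s_p)$ we get
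$$G=\sum_ps_p\,K_1\otimes\dots\otimes K_1\otimes E_{12}\otimes K_1^{-1}\otimes\dots\otimes K_1^{-1},$$
with $E_{12}$ in position $p$. Using (5), both $G$ and $e_1$ act on $T_a$ by
$$x_1^{a-l}x_2^l\mapsto q^{l-(a+1)/2}[l]\,x_1^{a-l+1}x_2^{l-1}.$$
So on $T_a\otimes T_b$ we have $G=s\,e_1\otimes K_1^{-1}+t\,K_1\otimes e_1$.

The vector $v=(e_1\otimes K_1^{-1})w_{0k}$ is nonzero, because $x_2$ occurs in the first factor of $w_{0k}$. Multiplying the equation $\Delta(e_1)w_{0k}=0$ by $K_1^2\otimes1$ gives
$$(K_1\otimes e_1)w_{0k}=-(K_1^2\otimes K_1^2)v=-q^{a+b+2-2k}v .$$
Thus $Gw_{0k}=(s-q^{a+b+2-2k}t)v$. Finally, $G$ commutes with $e_1$ and $v\in T_a\otimes T_b$. So $v$ is singular, hence a multiple of $w_{0,k-1}$. ∎

Let $w'_{jk}$ be the singular vectors of $A_b\otimes A_a$. Write $\check R^{ab}(z)w_{jk}=\lambda_{jk}(z)w'_{jk}$, so that $\lambda_{00}$ is a nonzero constant. The map $\check R^{ab}$ commutes with $f_0$ and $G$, and the exponents in Lemmas 3 and 4 are symmetric in $a,b$. Hence, up to factors in $\mathbb K^\times$,
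$$\lambda_{jk}=\langle d+a+b-2j\rangle_+\,\lambda_{j-1,k+1},\qquad \lambda_{0k}=\langle a+b+2-2k\rangle_-\,\lambda_{0,k-1}.$$
If $a=b$, we take $w'_{jk}=w_{jk}$, and then these factors and $\lambda_{00}$ equal $1$. Every bracket equals $1$ at $z=1$. So for all $m$,
$$\lambda_{jk}(z)=\rho_{jk}(z)\,\lambda_{jk}(1),\qquad\text{with }\lambda_{jk}(1)=1\text{ if }a=b. \tag{6}$$

The integers $a+b-2j+i$ in (2) lie in $[\,|a-b|,\ a+b-2\,]$. Under the hypothesis of (C), every $w_{jk}^\circ$, and hence every $w_{jk}$, therefore has nonzero norm. Lemma 1 gives the decomposition, and (6) gives the formula. **This proves (C).**

## 6. Proof of (D)

Let $d=0$ and $a=b$. Write $\check R=\check R^{aa}$, $w_\theta=w_{a-1,1}$ and $w_0=w_{a,0}$. By (2), every $w_{jk}$ except possibly $w_0$ has nonzero norm.

The $U$-map $\phi=Q_+^{a-1}:V\otimes V\to A_a\otimes A_a$ is injective, because it kills none of the three singular vectors. We may take $w_0=\phi(Q)$.

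The numbers $(\varpi|\mu_i)$ run through $0,0,\pm1,\dots,\pm(r-1)$ on the even basis vectors, and again on the odd ones. So
$$(Q,Q)=\sum_i\eta_i\eta_{\bar i}\,q^{2(\varpi|\mu_i)}=0 .$$
The vector $\phi^\dagger w_0$ is invariant, hence a multiple of $Q$. Thus $(w_0,w_0)=(Q,\phi^\dagger w_0)=0$.

**The decomposition.** Suppose $\nu_{jk}\ne\theta,0$. Then $\rho_{jk}$ has $2j+k\le2a-2$ poles, whereas $\rho_M$ has $2a-1$. By (6), $\check R$ acts on $Uw_{jk}$ and on $w_0$ by different scalars, so $w_0\notin Uw_{jk}$. By Lemma 1(1), these modules $Uw_{jk}$ are simple and mutually orthogonal, and the form is nondegenerate on each.

Let $M$ be the orthogonal complement of their sum. Its singular vectors are $w_\theta$ and $w_0$. By Lemma 1(3), the only nonzero submodule of $M$ not containing $w_\theta$ is $\mathbb Kw_0$.

This applies to the orthogonal complement of $Uw_\theta$ in $M$, which contains $w_0$ but not $w_\theta$. So $Uw_\theta=M\cap w_0^\perp$, which has codimension one and contains $w_0$. Thus the submodules of $M$ are exactly
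$$0\subset\mathbb Kw_0\subset Uw_\theta\subset M,$$
with factors $L(0),L(\theta),L(0)$.

Define $N_0v=(w_0,v)w_0$, so that $N_0^2=0$. Any $U$-map $M\to A_a\otimes A_a$ kills $w_\theta$ after we subtract a scalar. It then factors through the trivial quotient of $M$, so it is a multiple of $N_0$. Hence $\operatorname{End}_UM=\mathbb K\oplus\mathbb KN_0$, and
$$\check R(z)|_M=\rho_M(z)\,\big(1+\beta(z)N_0\big)$$
for some rational function $\beta$.

**The nilpotent term.** Choose $v\in M$ with $(w_0,v)=1$. Pair the identity
$$\check R\,(sF_1+tF_2)v=(tF_1+sF_2)\check Rv$$
with $w_\theta$. We have $(w_\theta,\check R\,\cdot\,)=\rho_M(w_\theta,\cdot\,)$, and $F_1w_0=F_2w_0=\kappa w_\theta$ by Lemma 3. The result is
$$(s-t)\,\big(w_\theta,(F_1-F_2)v\big)=\beta(z)\,(s+t)\,\kappa\,(w_\theta,w_\theta).$$
So $\beta(z)=\gamma\,\frac{1-z}{1+z}$ for some $\gamma\in\mathbb K$.

Since $\sigma=q^{a^2}\check R(0)$ and $\rho_M(0)=(-1)^aq^{-2a^2}$, the nilpotent part of $\sigma$ is $N=(-1)^aq^{-a^2}\gamma N_0$. This gives the formula in (D).

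It remains to show that $N\ne0$. By (1), $\sigma(x_1\otimes x_{\bar1})=q^{-1}x_{\bar1}\otimes x_1$, and the coefficient of $x_1\otimes x_{\bar1}$ in $\sigma(x_{\bar1}\otimes x_1)$ is $q^{-1}$. So $\sigma C$ has the diagonal entry $q^{-2}-1$, and $C\ne0$. But $C^2=0$, because $(Q,Q)=0$.

As $C$ is a Laurent polynomial in $\sigma$, the braiding on $V\otimes V$ is not semisimple. Hence neither is $\sigma^2$, nor its scalar multiple $\vartheta_{V\otimes V}$. The embedding $\phi$ commutes with $\vartheta$, so $\vartheta$ is not semisimple on $A_a\otimes A_a$. There too it is a scalar multiple of $\sigma^2$, so $N\ne0$. **This proves (D).** ∎
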